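\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\SD}{\mathcal{D}}
\newcommand{\SR}{\mathcal{R}}
\newcommand{\SN}{\mathcal{N}}
\newcommand{\Rmax}{\mathcal{R}^{\text{step-}r}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\title{Maximal growth distributions via shears and corrugations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of J. Mart\'inez-Aguinaga's theorem that distributions of maximal growth and rank at least $3$ satisfy the complete $C^0$-close $h$-principle. It rests on one observation: a certain shear of a frame, however large, leaves the Lie flag at a point unchanged. This yields an explicit corrugation, so neither an ampleness computation nor a general convex integration theorem is needed. The same proof covers every open condition on the Lie flag.
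\end{abstract}

\maketitle

\section{Introduction}

This article concerns the construction, and the classification up to homotopy, of distributions whose iterated Lie brackets span as much as they possibly can. Such distributions are said to have maximal growth.

On open manifolds the problem is settled by M. Gromov's theorem on open invariant relations \cite{Gro,EM}. On closed manifolds the rank matters. Contact structures in dimension $3$ violate the $h$-principle, by the work of D. Bennequin \cite{Ben}. In higher rank, convex integration was applied by D. McDuff to even-contact structures \cite{McD}, and by J. Mart\'inez-Aguinaga and \'A. del Pino to distributions of step $2$ \cite{MAP}. Recently M. Jovanovic and I. Zelenko have applied it to a finer condition in corank $2$ \cite{JZ}. The statement for arbitrary step is the main theorem of \cite{MA}.

\begin{theorem}[J. Mart\'inez-Aguinaga, \cite{MA}]\label{main}
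For $k\geq 3$, rank-$k$ distributions of maximal growth satisfy the complete $C^0$-close $h$-principle on every smooth manifold $M$.
\end{theorem}

Here ``complete'' means parametric, and relative in both the parameter and the domain (Definition \ref{def:hp}). The theorem has the following consequence, which answers a question of M. Kazarian and B. Shapiro in rank at least $3$ (see \cite[Question 1]{MA}).

\begin{corollary}[\cite{MA}]\label{parallel}
If $M$ is parallelizable and $3\leq k\leq\dim M$, then $M$ carries a rank-$k$ distribution of maximal growth.
\end{corollary}

Our purpose is to give a simpler proof of Theorem \ref{main}. It uses only two properties of maximal growth: the condition is open, and it can be read off the Lie flag. We therefore obtain a more general statement with no extra work.

\begin{theorem}\label{general}
Let $k\geq3$, and let $\SR\subset J^{r-1}(\Gr_k(TM))$ be open and determined by the Lie flag. Then $\SR$ satisfies the complete $C^0$-close $h$-principle.
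\end{theorem}

For instance, $\SR$ may impose arbitrary lower bounds on the first $r$ entries of the growth vector.

Let us describe the idea. Take a frame $X_1,\dots,X_k$ and a function $t$ with $X_1t=1$ and $X_at=0$ for $a\geq2$. For every constant $c$, the \emph{shear}
\[
X_2\longmapsto X_2+c\,\frac{t^m}{m!}\,\ad_{X_1}^mX_3
\]
preserves the Lie flag along $\{t=0\}$ (Lemma \ref{shear}). There it acts on the vectors $Y_a=\ad^m_{X_1}X_a$ by $Y_2\mapsto Y_2+cY_3$. Given a vector $w$, openness lets us first move $Y_3$ by $\delta\cos\theta\cdot w$, with $\delta$ small. We then shear with $c=2\delta^{-1}\cos\theta$. On average over $\theta$, the vector $Y_3$ has not moved and $Y_2$ has moved by $w$, however large $w$ is. A loop with prescribed average is exactly what a corrugation requires.

The closest earlier work is \cite{MA}, which contains the only previous proof that we know of. It passes to the frame bundle through a fibered ampleness criterion, treats normal and non-normal directions separately, and uses Hall bases to identify the slices of the relation with spaces of matrices. It then checks their ampleness case by case and invokes Gromov's higher order convex integration theorem. None of these steps is needed below. We do take from \cite{MA} the use of frames adapted to a direction, and the observation that the brackets $\ad_{X_1}^mX_a$ carry the pure derivatives in that direction.

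The other borrowed ideas are the following. Rewriting all brackets in terms of the fields $\ad^j_{X_1}X_a$ is the easy half of M. Lazard's elimination theorem \cite[Chapter 0]{Reu}. Correcting a formal solution one order and one pure derivative at a time is Gromov's scheme \cite[Section 2.4]{Gro}; see also \cite{Spr}, and see \cite{MAP} for the idea of avoiding inconvenient directions. Our oscillation is a higher order instance of M. Theilli\`ere's corrugation formula \cite{Th}. What we need of these ideas is proved in the text. The new ingredients are, to our knowledge, the shear and the loop built from it.

Section \ref{sec:def} contains the definitions. The proof occupies Sections \ref{sec:shear} and \ref{sec:ci} and Subsection \ref{ssec:proof}.

\section{Maximal growth distributions}\label{sec:def}

Throughout, $n=\dim M$ and $3\leq k<n$. The case $k=n$ is trivial.

\subsection{Lie flags}

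Let $\SD\subset TM$ be a rank-$k$ distribution with local frame $X_1,\dots,X_k$. We write $\SD_i(p)\subset T_pM$ for the span of the values at $p$ of the iterated brackets of the $X_a$ of length at most $i$. By the Leibniz rule, this space is independent of the frame, and it depends only on the $(i-1)$-jet of $\SD$ at $p$. Hence every jet $\sigma\in J^{r-1}(\Gr_k(TM))$ over $p$ has a \textbf{Lie flag}
\[
\SD_1(\sigma)\subset\SD_2(\sigma)\subset\dots\subset\SD_r(\sigma)\subset T_pM .
\]

\begin{definition}
A subset $\SR\subset J^{r-1}(\Gr_k(TM))$ is \textbf{determined by the Lie flag} if, together with any jet, it contains all the jets with the same base point and the same Lie flag.
\end{definition}

Let $d_j$ be the dimension of the degree-$j$ part of the free Lie algebra on $k$ generators, and put $\mathfrak n_i=\min(n,d_1+\dots+d_i)$. We always have $\dim\SD_i(p)\leq\mathfrak n_i$, and $\SD$ has \textbf{maximal growth} if equality holds for all $i$ and $p$. If $r$ is the first index with $\mathfrak n_r=n$, the corresponding differential relation is
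\[
\Rmax=\bigl\{\sigma\in J^{r-1}(\Gr_k(TM)) : \dim\SD_i(\sigma)\geq\mathfrak n_i\ \text{ for } 1\le i\leq r\bigr\}.
\]
It is determined by the Lie flag, and it is open because rank is lower semicontinuous. Thus Theorem \ref{main} is a special case of Theorem \ref{general}.

\subsection{Formal distributions}

Let $\SR\subset J^{r-1}(\Gr_k(TM))$, and let $K$ be a compact manifold, possibly with boundary. A \textbf{family of formal solutions} is a smooth map $F:K\times M\to\SR$ such that $F(z,p)$ lies over $p$. Its $0$-jet part is a family of distributions $\SD^z$, which we call the \textbf{planes} of $F$.

We say that $F$ is \textbf{$m$-holonomic} at $(z,p)$ if the $m$-jet part of $F(z,p)$ is the $m$-jet of $\SD^z$ at $p$. For $m=r-1$ we say \textbf{holonomic}. If no point is mentioned, the condition is meant everywhere. Every family is $0$-holonomic.

\begin{definition}\label{def:hp}
The relation $\SR$ satisfies the \textbf{complete $C^0$-close $h$-principle} if the following holds. Let $F$ be a family of formal solutions that is holonomic at the points of a closed set $A\subset K\times M$. Let $\SN\subset K\times\Gr_k(TM)$ be an open set containing its planes. Then $F$ is homotopic to a holonomic family, through families of formal solutions that agree with $F$ on $A$ and have their planes in $\SN$.
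\end{definition}

We shall never differentiate in $z$, so the proof applies equally to continuous families of smooth sections. Taking for $K$ a disc and $A=\partial K\times M$, one sees that the inclusion of solutions into formal solutions is a weak homotopy equivalence.

\section{Shears}\label{sec:shear}

\subsection{Shearing an adapted frame}

A frame $X_1,\dots,X_k$ of a distribution is \textbf{adapted} to a function $t$ if $X_1t=1$ and $X_2t=\dots=X_kt=0$ identically. In this situation $H=\{t=0\}$ is a hypersurface, and the Leibniz rule gives, for every vector field $Z$,
\begin{equation}\label{leibniz}
\ad_{X_1}^j\Bigl(\frac{t^m}{m!}\,Z\Bigr)=\binom jm\ad_{X_1}^{j-m}Z\qquad\text{along }H .
\end{equation}
The right-hand side is understood to be zero for $j<m$.

\begin{lemma}[Shears preserve the Lie flag]\label{shear}
Let $X_1,\dots,X_k$ be adapted to $t$, let $m\geq1$ and let $c\in\R$. Replacing $X_2$ by
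\[
X_2+c\,\frac{t^m}{m!}\,\ad_{X_1}^mX_3
\]
changes none of the spaces $\SD_i(p)$ with $p\in H$.
\end{lemma}

\begin{proof}
For $a\geq2$ and $j\geq0$, put $Y_{a,j}=\ad_{X_1}^jX_a$ and give this field weight $j+1$. Let $\mathfrak a_i$ be the real span of the iterated brackets of the $Y_{a,j}$ of total weight at most $i$, single fields included. Then $[\mathfrak a_i,\mathfrak a_l]\subset\mathfrak a_{i+l}$, and $[X_1,\mathfrak a_i]\subset\mathfrak a_{i+1}$ because $\ad_{X_1}$ is a derivation. By induction on the length, the brackets of $X_1,\dots,X_k$ of length at most $i$ span exactly $\R X_1+\mathfrak a_i$.

By induction on $j$ we have $Y_{a,j}t=0$. So the $Y_{a,j}$ are tangent to $H$, and their brackets along $H$ can be computed from their restrictions to $H$. Consequently, for $p\in H$, the spaces $\SD_i(p)$ are determined by $X_1(p)$ and by the real vector spaces
\[
\mathcal Y_j=\operatorname{span}_\R\bigl\{Y_{2,j}|_H,\dots,Y_{k,j}|_H\bigr\},\qquad j\geq0,
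\]
of vector fields on $H$.

The new frame is again adapted to $t$, so the same description applies to it. By \eqref{leibniz}, the replacement turns $Y_{2,j}|_H$ into $Y_{2,j}|_H+c\binom jm Y_{3,j}|_H$. It does not affect $X_1$ or the $Y_{a,j}$ with $a\geq3$. Hence no $\mathcal Y_j$ changes.
\end{proof}

\subsection{Shears in jet coordinates}

Use coordinates $(x,y)\in\R^k\times\R^{n-k}=\R^n$, and put $V=\Hom(\R^k,\R^{n-k})=(\R^k)^*\otimes\R^{n-k}$. A distribution transverse to $0\times\R^{n-k}$ is the kernel of
\[
\alpha=dy-u\,dx
\]
for a unique $V$-valued function $u$. We identify its $(r-1)$-jet at $p$ with the Taylor polynomial $\sum_{j<r}T^ju(p)$. Here $T^ju(p)$ belongs to $\Sym^j(\R^n,V)$, the space of $V$-valued homogeneous polynomials of degree $j$.

By a \textbf{coframe} we mean a tuple $\xi=(\xi_1,\dots,\xi_k)$ of linear forms on $\R^n$ such that $\xi_2,\dots,\xi_k$ depend only on $x$. Let $J_\xi$ be the open set of $(r-1)$-jets as above whose underlying plane is mapped isomorphically onto $\R^k$ by $\xi$.

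\begin{lemma}\label{jets}
Fix a coframe $\xi$ and an integer $1\leq m\leq r-1$. There are smooth maps $b:J_\xi\to\R^{n-k}$ and $\Phi:J_\xi\times\R^{n-k}\times\R\to J_\xi$, the latter preserving base points, such that:
\begin{itemize}
\item[i)] $\Phi(\sigma,0,0)=\sigma$;
\item[ii)] the Lie flag of $\Phi(\sigma,v,c)$ does not depend on $c$;
\item[iii)] up to terms of degree greater than $m$,
\[
\Phi(\sigma,v,c)=\sigma+\frac{\xi_1^m}{m!}\Bigl(\xi_3\otimes v+c\,\xi_2\otimes\bigl(b(\sigma)+v\bigr)\Bigr).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $p$ be the base point of $\sigma$, and represent $\sigma$ by a polynomial $u$ of degree less than $r$. Near $p$, let $X_1,\dots,X_k$ be the frame of $\ker\alpha$ dual to $\xi$. Any frame dual to $\xi$ is adapted to $t=\xi_1-\xi_1(p)$. Since $\ker\xi$ is a complement of $\ker\alpha_p$, there is a unique constant vector $W\in\ker\xi$ with $\alpha_p(W)=v$. Put
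\[
X_3'=X_3+\frac{t^m}{m!}\,W,\qquad X_2'=X_2+c\,\frac{t^m}{m!}\,\ad_{X_1}^mX_3',\qquad X_a'=X_a\quad(a\neq2,3).
\]
If $\xi$ is constant on two vector fields, then it vanishes on their bracket. So the frame $X'$ is also dual to $\xi$, and it agrees with $X$ at $p$. Let $\Phi(\sigma,v,c)$ be the jet at $p$ of its span, and let $b(\sigma)=\alpha_p(\ad_{X_1}^mX_3)$. Both depend smoothly on the data.

Property i) is clear. Property ii) is Lemma \ref{shear} for the frame $X_1,X_2,X_3',X_4,\dots,X_k$.

For iii), note that the form $\alpha-\xi_2\otimes\alpha(X_2')-\xi_3\otimes\alpha(X_3')$ annihilates every $X_a'$. As $\xi_2$ and $\xi_3$ depend only on $x$, the span of $X'$ corresponds to the function
\[
u+\frac{t^m}{m!}\Bigl(\xi_3\otimes\alpha(W)+c\,\xi_2\otimes\alpha\bigl(\ad_{X_1}^mX_3'\bigr)\Bigr).
\]
At $p$ we have $\alpha(W)=v$ and, by \eqref{leibniz}, $\alpha(\ad_{X_1}^mX_3')=b(\sigma)+v$.
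\end{proof}

\section{Convex integration along shears}\label{sec:ci}

From now on $\SR$ is open and determined by the Lie flag. Fix $1\leq m\leq r-1$, and let $F$ be an $(m-1)$-holonomic family of formal solutions. Wherever the coordinates above apply, we split it into homogeneous parts, $F=F_0+\dots+F_{r-1}$. Then $F_j=T^jF_0$ for $j<m$, and $F$ is $m$-holonomic exactly at the zeros of the \textbf{error}
\[
E(F)=F_m-T^mF_0\in\Sym^m(\R^n,V).
\]
In the next statement, $\Omega$ is an open subset of $K\times U$, where $U\subset M$ is a coordinate chart.

\begin{proposition}[One corrugation]\label{corrugation}
Suppose that $F(\Omega)\subset J_\xi$ for a coframe $\xi$, and let $w:\Omega\to\R^{n-k}$ be smooth with compact support. Then there is a homotopy of families of formal solutions, compactly supported in $\Omega$ and moving the planes as little as we wish, from $F$ to an $(m-1)$-holonomic family $F'$ with
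\[
E(F')=E(F)+\frac{\xi_1^m}{m!}\,\xi_2\otimes w .
\]
\end{proposition}

\begin{proof}
Choose a compactly supported smooth function $\chi$ on $\Omega$ that equals $1$ on $\supp w$. By Lemma \ref{jets} i), openness of $\SR$ and compactness of $\supp w$, there is $\delta>0$ such that $\Phi(F,s\delta w,0)$ takes values in $\SR$ for all $s\in[-1,1]$. By Lemma \ref{jets} ii), so does
\[
\Gamma(s)=\Phi\bigl(F,\ s\delta w,\ 2s\chi/\delta\bigr),\qquad s\in[-1,1].
\]
We have $\Gamma(0)=F$, and $\Gamma(s)=F$ outside $\supp\chi$. Define $V$-valued functions, supported in $\supp\chi$, by
\[
\beta=\delta\,\xi_3\otimes w+\frac{2\chi}{\delta}\,\xi_2\otimes b(F),\qquad\gamma=\xi_2\otimes w .
\]
Lemma \ref{jets} iii) and the identity $2\cos^2\theta=1+\cos2\theta$ give, up to terms of degree greater than $m$,
\begin{equation}\label{loop}
\Gamma(\cos\theta)=F+\frac{\xi_1^m}{m!}\bigl(\gamma+\beta\cos\theta+\gamma\cos2\theta\bigr).
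\end{equation}

Now let $\theta$ be the function $\theta(z,p)=N\xi_1(p)$, with $N$ large, and put
\[
g=\frac{\beta}{N^m}\cos\Bigl(\theta-\frac{m\pi}2\Bigr)+\frac{\gamma}{(2N)^m}\cos\Bigl(2\theta-\frac{m\pi}2\Bigr).
\]
When $g$ is differentiated at most $m$ times, every term is $O(1/N)$ except those in which $m$ derivatives fall on a cosine. Therefore
\begin{equation}\label{remainder}
R:=\sum_{j=0}^mT^jg-\frac{\xi_1^m}{m!}\bigl(\beta\cos\theta+\gamma\cos2\theta\bigr)=O(1/N)
\end{equation}
uniformly, and $R$ vanishes outside $\supp\chi$. The required homotopy is
\[
F^\tau=\Gamma(\tau\cos\theta)+\tau R,\qquad\tau\in[0,1].
\]
Indeed, the values of the $\Gamma(s)$ over $\supp\chi$, for $s\in[-1,1]$, form a compact subset of $\SR$ that does not depend on $N$. So $F^\tau$ takes values in $\SR$ once $N$ is large. Its planes are given by $F_0+\tau g=F_0+O(1/N)$. Finally, adding \eqref{loop} and \eqref{remainder} shows that $F'=F^1$ satisfies
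\[
F'=F+\sum_{j=0}^mT^jg+\frac{\xi_1^m}{m!}\,\gamma
\]
up to terms of degree greater than $m$. Thus $F'_j=T^j(F_0+g)$ for $j<m$, and $E(F')$ is as claimed.
\end{proof}

\section{The $h$-principle}

\subsection{Proof of Theorems \ref{main} and \ref{general}}\label{ssec:proof}

Let $F$, $A$ and $\SN$ be as in Definition \ref{def:hp}.

We may assume that $F$ is holonomic on a neighbourhood of $A$. To arrange this, let $G(z,p)$ be the $(r-1)$-jet of $\SD^z$ at $p$. The jets $F$ and $G$ lie in the same fibre of $J^{r-1}(\Gr_k(TM))\to\Gr_k(TM)$, and they agree on $A$. Fix a fibrewise Riemannian metric. Near $A$, the short geodesic from $F$ to $G$ lies in $\SR$. We slide $F$ along it, with a cutoff equal to $1$ near $A$. This changes neither the planes nor $F|_A$.

By induction on $m=1,\dots,r-1$, it is now enough to do the following. Given $F$ that is $(m-1)$-holonomic, and holonomic near $A$, we must make it $m$-holonomic by a homotopy that is constant near $A$ and keeps the planes in $\SN$.

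\smallskip
\emph{Choice of coframes.} By polarisation, the products $\lambda^m\mu$ with $\lambda\in(\R^n)^*$ and $\mu\in(\R^k)^*$ span $\Sym^m(\R^n,(\R^k)^*)$. The pairs for which $\lambda|_{\R^k\times0}$ and $\mu$ are linearly independent are dense, so their products still span. Choose a basis $\lambda_1^m\mu_1,\dots,\lambda_L^m\mu_L$ of such products. Complete each pair to a coframe $\xi^{(l)}=(\lambda_l,\mu_l,\dots)$ that is an isomorphism on $\R^k\times0$. There is an open ball $B\subset V$ about $0$ such that every jet with $0$-jet part in $B$ lies in all the sets $J_{\xi^{(l)}}$.

\smallskip
\emph{Choice of charts.} For each $(z,p)$ there are coordinates around $p$ in which $\SD^z(p)=\R^k\times0$. Hence we can choose a locally finite sequence of compact sets $Q_i\subset K\times M$, and smooth functions $\rho_i$ supported in their interiors, such that:
\begin{itemize}
\item[i)] each $Q_i$ lies over a chart of $M$ in which $F_0(Q_i)\subset B$;
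\item[ii)] the sets $\{\rho_i=1\}$ cover $K\times M$.
\end{itemize}
By local finiteness we can shrink $\SN$ so that i) holds, in the same charts, for every family with planes in $\SN$.

\smallskip
\emph{Removing the error.} We treat $Q_1,Q_2,\dots$ in turn, always writing $F$ for the current family. In the chart of $Q_i$, expand
\[
-\rho_i\,E(F)=\sum_{l=1}^L\frac{\lambda_l^m}{m!}\,\mu_l\otimes w_l .
\]
Since $E(F)$ vanishes near $A$, the functions $w_l$ have compact support in $\Omega=\operatorname{int}(Q_i)\setminus A$. Apply Proposition \ref{corrugation} on $\Omega$ to $(\xi^{(1)},w_1),\dots,(\xi^{(L)},w_L)$ successively, keeping the planes in $\SN$. The resulting family is $(m-1)$-holonomic, it is unchanged near $A$, and its error is exactly $(1-\rho_i)E(F)$. So it is $m$-holonomic wherever $F$ was, and also on $\{\rho_i=1\}$.

Every point of $K\times M$ has a neighbourhood that is affected by only finitely many of these homotopies. They therefore concatenate to a single homotopy, which is constant near $A$ and keeps the planes in $\SN$. By ii), it ends at an $m$-holonomic family. This proves Theorem \ref{general}, and Theorem \ref{main} is the case $\SR=\Rmax$. \qed

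\subsection{Parallelizable manifolds}

The formal solution used here comes from a nilpotent group, as in \cite[Subsection 4.5]{MA}, where that construction is credited to \'A. del Pino.

\begin{proof}[Proof of Corollary \ref{parallel}]
Divide the free Lie algebra on $k$ generators by all its terms of degree greater than $r$, and by a subspace of its degree-$r$ part chosen so that the quotient has dimension $n$. On a Lie group with this Lie algebra, the generators span a left-invariant distribution of maximal growth. In a chart, this gives a jet $\sigma$ of maximal growth at $0\in\R^n$.

Choose a global frame $e_1,\dots,e_n$ of $TM$ and a Riemannian metric. Pushing $\sigma$ forward by the germs of diffeomorphisms $h\mapsto\exp_p\bigl(\sum h_ie_i(p)\bigr)$, for $p\in M$, defines a section of $\Rmax$. Now apply Theorem \ref{main}.
\end{proof}

\section{Rank $2$ and lower order jets}

We end with two remarks, neither of which is used above.

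\begin{remark}
The hypothesis $k\geq3$ is needed because a shear involves three members of the frame: one to differentiate along, one to be modified, and one to modify it with. By \cite{Ben}, Theorem \ref{main} fails for $k=2$ and $n=3$.
\end{remark}

\begin{remark}
While correcting order $m$, we keep the entire $(r-1)$-jet inside $\SR$. So we never have to describe the projection of $\SR$ to $m$-jets, or to lift a homotopy from it. This is a real saving. The projection of $\Rmax$ can be smaller than the set cut out by the first $m+1$ entries of the growth vector, which is the description used in Subsection 5.5 of the preprint version of \cite{MA}.

For example, let $k=3$ and $n=32$, so that the maximal growth vector is $(3,6,14,32)$. Take the product of $\R^{18}$ with the free nilpotent group of step $3$ on three generators, and let $X_1,X_2,X_3$ be the corresponding left-invariant fields. The $2$-jet of their span at a point has growth $(3,6,14)$. The bracket $[[X_1,X_2],[X_1,X_3]]$ vanishes, although it is non-zero in the free Lie algebra, and its value at a point depends only on the $2$-jet of the frame. Hence every $3$-jet extending this $2$-jet has $\dim\SD_4\leq31$, and none has maximal growth.
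\end{remark}

\end{document}
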